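# Dependency equilibria: Pareto optimality, universality, complexity, and the Portakal–Sturmfels conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the Pareto-optimal dependency equilibria of every two-player game and compute one in polynomial time. With three or more players, deciding whether prescribed payoffs can be reached is NP-complete, and every bounded open semialgebraic set is a payoff region. For two players with $d$ strategies in total, the maximum number of connected components of the totally mixed equilibria is $d^{\Theta(\log d)}$. Their existence is decidable in quasi-polynomial time, but not in polynomial time unless FPT = W[2]. Finally, we prove the Portakal–Sturmfels conjecture on Bayesian networks, in a form valid for every irreducible model strictly containing the independence model.

## 1. Introduction

A game $X$ has $n\ge2$ players. Player $i$ has $d_i\ge2$ strategies and receives $X^i_s$ in the cell $s=(s_1,\dots,s_n)$. Put $d=\sum d_i$. Let $\bar\Delta$ be the simplex of distributions on cells and $\Delta$ its interior. Write $\pi_i(p)$ for the expected payoff of player $i$, and $\pi_{ik}(p)$ for that payoff conditional on $s_i=k$. Vector inequalities, including strict ones, are coordinatewise.

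Following Spohn [Sp, SRR], $p\in\bar\Delta$ is a **dependency equilibrium** (DE) if it is a limit of points $p^r\in\Delta$ with
$$\lim_r\pi_{ik}(p^r)\le\pi_i(p)\quad\text{for all }i,k.$$
A DE is **Pareto optimal** if its payoff vector is maximal among the payoff vectors of DE. Let $\mathcal E_X\subset\Delta$ be the set of totally mixed DE. The **payoff region** is $\mathcal P_X=\pi(\mathcal E_X)$.

Up to sign, the Konstanz matrix $K(x)$ of [PS] is defined by
$$(K(x)p)_{ik}=\sum_{s:\,s_i=k}(X^i_s-x_i)\,p_s .$$
Thus $x\in\mathcal P_X$ if and only if $K(x)p=0$ for some $p>0$.

### Previous results

Spohn raised the question of Pareto optimality, and wrote of computing DE that "all linear ease is lost" [Sp].

Portakal and Sturmfels [PS] introduced the Spohn variety $\mathcal V_X$. They showed that generic payoff regions are unions of oriented matroid strata, and that $\mathcal E_X$ has at most two components for generic $2\times2$ games. They conjectured that, for generic binary games, the equilibria in a Bayesian network model form a variety of codimension $n$ in the model, irreducible if the network has an edge.

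The one-edge case was proved in [PSA1]. The dimension statement was proved for undirected graphs in [PSA2, BPS]. Irreducibility, and a criterion for non-emptiness, were treated for disjoint unions of cliques in [BPS]. Universality theorems are known for Nash equilibria [Da, VV] and for conditional independence equilibria [PSA1, PSA2].

El Saliby, Jahn, Neuhaus and Pultar [EJNP] proved that pure DE always exist, gave a test for whether a given distribution is a DE, and classified boundary DE when one of two players has two strategies. Pareto domination of Nash equilibria in $2\times2$ games is studied in [KNP, EJNP].

### New results

Let $m_i=\max_k\min_{s:s_i=k}X^i_s$ be the pure maximin value, and put
$$R=\{x\in\mathbb R^n: K(x)p\ge0\text{ for some }p\in\bar\Delta\}.$$
Testing whether $x\in R$ is one linear program. In algorithmic statements the input is rational, of bit size $N$.

**Theorem A.** Let $n=2$.

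1. A DE with payoff $\ge t$ exists if and only if the coordinatewise maximum $\max(t,m)$ lies in $R$.
2. The payoffs of Pareto-optimal DE are exactly the maximal points of $R$ that are $\ge m$.
3. A Pareto-optimal DE can be computed exactly in polynomial time. It can be chosen with payoff $\ge t$ whenever some DE has payoff $\ge t$.

For Nash equilibria, the question in part 1 is NP-complete [GZ].

**Theorem B.** For $n\ge3$, every bounded open semialgebraic set $U\subset\mathbb R^n$ equals $\mathcal P_X$ for some $n$-player game $X$. Moreover, $\mathcal E_X$ can be taken to be a manifold homotopy equivalent to $U$.

**Theorem C.** For each fixed $n\ge3$, it is NP-complete to decide whether a totally mixed DE exists. It is also NP-complete to decide whether a DE with payoff $\ge t$ exists.

**Theorem D.** Let $n=2$.

1. A semialgebraic description of $\mathcal P_X$ can be computed, and its emptiness decided, in time $d^{O(\log d)}N^{O(1)}$.
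2. Whether a graph on $b$ vertices has a dominating set of size at most $k$ reduces, in time $2^{O(k)}b^{O(1)}$, to whether $\mathcal E_X\neq\emptyset$. Hence the latter problem is not in P unless FPT = W[2].
3. The maximum number of components of $\mathcal E_X$, over games with at most $d$ strategies in total, is $d^{\Theta(\log d)}$. The same holds for $\mathcal P_X$.

For the last theorem we work over $\mathbb C$. Let $\mathcal S$ be the Segre variety of rank-one tensors, of dimension $c=\sum(d_i-1)$. For a projective variety $\mathcal M$ of tensors, let $\mathcal V_{X,\mathcal M}$ be the closure of the set of $p\in\mathcal V_X\cap\mathcal M$ with $\sum p_s\ne0$ and all $p_s\ne0$.

The model of a graph means the Zariski closure of the positive distributions that factor according to it. For a Bayesian network this is the variety of the prime ideal $\ker\Phi$ in [PS, §6].

**Theorem E.** Let $\mathcal M\supsetneq\mathcal S$ be irreducible and let $X$ be generic.

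1. If $2(d_i-1)\le c$ for all $i$, then $\mathcal V_{X,\mathcal M}$ is non-empty and irreducible of codimension $c$ in $\mathcal M$.
2. Let $\mathcal M$ be the model of a Bayesian network or undirected graph, in any format. The same conclusion holds unless an isolated vertex $i$ satisfies $2(d_i-1)\ge\dim\mathcal M$. If this inequality is strict, $\mathcal V_{X,\mathcal M}$ is empty. If equality holds, it is a union of $\deg\mathcal M'$ linear spaces, where $\mathcal M'$ is the model on the other vertices.

Binary games satisfy the hypothesis of part 1. Since the edgeless case is classical, this proves the conjecture of [PS].

## 2. Preliminaries

We use three standard tools.

**Ville's alternative.** For a real matrix $A$, either $Ap\ge0$ for some nonzero $p\ge0$, or $y^TA<0$ for some $y>0$, and not both.

**Semialgebraic sets [BPR].** Fix the number of variables. Then $r$ polynomials of degree at most $D$ realize $(rD)^{O(1)}$ sign conditions, with $(rD)^{O(1)}$ components in total. For rational input these sign conditions can be listed in polynomial time. First-order sentences in a fixed number of variables are decidable in polynomial time.

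**Gain digraphs.** Each arc $e$ has a gain $g_e>0$, and the gain of a walk is the product of its arc gains. A cycle is *gaining*, *neutral* or *losing* according as its gain is $>1$, $=1$ or $<1$. The *surplus* of a flow $f\ge0$ at a node is $\sum_{\rm in}g_ef_e-\sum_{\rm out}f_e$. For any node weights $y$,
$$\sum_v y_v\,\mathrm{surplus}(v)=\sum_e f_e\,(g_e\,y_{\mathrm{head}(e)}-y_{\mathrm{tail}(e)}).\tag{1}$$
Sending a unit of flow from $v$ around a cycle of gain $\gamma$ gives surplus $\gamma-1$ at $v$ and zero elsewhere.

If no cycle is gaining, there is a *potential* $y>0$ with $g_ey_{\mathrm{head}(e)}\le y_{\mathrm{tail}(e)}$ for all $e$. Indeed, let $y_v$ be the largest gain of a possibly empty walk from $v$. If all cycles are losing, these inequalities can be made strict by first increasing the gains slightly.

We also need a reformulation of the closure property in [EJNP, Proposition 3.5]. Put
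$$T=\{x:\text{for every }\varepsilon>0\text{ there is }q\ge0\text{ with }K(x+\varepsilon\mathbf 1)q<0\}.$$
One may take $q\in\Delta$, and the condition then reads $\pi_{ik}(q)<x_i+\varepsilon$. So $T$ is upward closed, and its points are $\ge m$.

**Lemma 1.** A point $p\in\bar\Delta$ is a DE with payoff $x$ if and only if $K(x)p=0$ and $x\in T$.

*Proof.* If $p$ is a DE, its defining sequence shows that $x\in T$. The conditional payoffs of the strategies used by player $i$ are at most $x_i$ and average to $x_i$. Hence $K(x)p=0$.

Conversely, $K(x)p=0$ gives $\pi(p)=x$. Choose $q^r\in\Delta$ for $\varepsilon=1/r$ and set $p^r=(1-1/r)p+q^r/r$. Then $K(x+\mathbf 1/r)p^r<0$. Pass to a subsequence along which all $\pi_{ik}(p^r)$ converge. ∎

## 3. Proof of Theorem A

The set $R$ is closed, downward closed and bounded above. So each of its points lies below a maximal one.

For $n=2$, each column of $K(x)$ has at most two nonzero entries. Form a gain digraph $G(x)$ on the $d$ strategies as follows. A column with entries $-\alpha<0$ at $v$ and $\beta>0$ at $w$ gives an arc $v\to w$ of gain $\beta/\alpha$. If $p$ is supported on such columns, the flow with value $\alpha p_s$ on the arc of $s$ has surplus vector $K(x)p$.

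**Lemma 2.** Let $x$ be maximal in $R$. Then $G(x)$ has no gaining cycle. Moreover, $x$ is the payoff of a cell or $G(x)$ has a neutral cycle. In particular, $K(x)p=0$ for some $p\in\bar\Delta$.

*Proof.* A gaining cycle would persist at $x+\varepsilon\mathbf 1$ and put that point in $R$.

All cell payoffs lie in $R$. So if $x$ is not a cell payoff, maximality implies that every column of $K(x)$ has a negative entry. If all cycles were losing, a strict potential $y$ would then satisfy $y^TK(x)<0$, contradicting $x\in R$. ∎

**Lemma 3.** If $x$ is maximal in $R$ and $x\ge m$, then $x\in T$.

*Proof.* Fix $\varepsilon>0$ and put $K=K(x+\varepsilon\mathbf 1)$. Since $x+\varepsilon\mathbf 1\notin R$, there is $y>0$ with $y^TK<0$.

Suppose that no $q\ge0$ has $Kq<0$. Then there is a nonzero $z\ge0$ with $z^TK\ge0$. Scale $z$ so that $z\le y$, with equality at some strategy $v$, belonging to player $i$ say.

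Since $x_i+\varepsilon>m_i$, some column has an entry $-\alpha<0$ at $v$. Let $\beta$ be its entry at the other player's strategy $w$. From $z_w\beta\ge z_v\alpha>0$ we get $\beta>0$. Therefore
$$y_w\beta\ge z_w\beta\ge z_v\alpha=y_v\alpha,$$
which contradicts $y^TK<0$. ∎

By Lemma 1, every DE payoff lies in $R$ and is $\ge m$. By Lemmas 1–3, every maximal point of $R$ that is $\ge m$ is a DE payoff. Parts 1 and 2 follow.

For part 3, note that $m\in R$, since the cell of two maximin strategies pays at least $m$. So we may assume $m\le t\in R$. Let
$$\xi=\max\{x_1:(x_1,t_2)\in R\},$$
and let $x^*=(\xi,\eta)$ be the maximal point of $R$ above $(\xi,t_2)$.

Suppose $x^*$ is not a cell payoff. Then $G(x^*)$ has a neutral cycle. Its gain is a product, over its nodes, of factors $(a-x_i)/(x_i-a')$ with $a'<x_i<a$. The gain is therefore strictly decreasing in both variables. It follows that $\eta=t_2$: otherwise we could lower $x_2$ slightly and then raise $x_1$ while keeping the cycle gaining.

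Thus $\xi$ is either a payoff entry or a root of the nonzero polynomial obtained from the equation "gain $=1$" at $x_2=t_2$. It has degree at most $d$ and logarithmic height $N^{O(1)}$. Bisection with linear programming gives polynomially many digits of $\xi$. From these, the algorithm of [KLL] recovers its minimal polynomial in polynomial time.

Now $x^*$ is the largest of $(\xi,t_2)$ and the cell payoffs above it. If it is a cell payoff, output that cell. Otherwise no cycle is gaining, so the Floyd–Warshall algorithm finds a neutral cycle. It compares only products of $O(d)$ gains in $\mathbb Q(\xi)$. Output the distribution carried by that cycle. ∎

## 4. Proof of Theorem B

Let $\Omega=(0,1)^n$. Consider finite systems in positive unknowns $p_v$, with parameter $x\in\Omega$, whose inequalities have the form
$$\sum_v(a_v-x_i)p_v>0\qquad\text{or}\qquad\sum_v(a_v-x_i)p_v<0.\tag{2}$$
Each sum runs over some of the unknowns. Each inequality has its own constants $a_v$ and involves a single player $i$, its *owner*.

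Call the system **sparse** if:

- every unknown occurs;
- no unknown occurs twice among the inequalities of one player;
- no two unknowns occur in exactly the same inequalities.

**Lemma 4.** For $n\ge2$ and any sparse system, there is a game whose payoff region is the set of $x\in\Omega$ at which the system is solvable. On this set $K(x)$ has full row rank. For fixed $n$ the construction takes polynomial time.

*Proof.* For each $i$, add the inequality $(1-x_i)q_i>0$ in a new unknown $q_i$. The strategies of player $i$ are her inequalities together with $2n$ *idle* strategies, indexed by $\mathbb Z/2n$.

For an unknown $p_v$, let $s(v)$ be the cell in which each player chooses her inequality containing $p_v$, or idle strategy $0$ if there is none. These cells are distinct. Define the payoffs as follows.

- A player choosing an inequality receives its constant $a_v$ in the cell $s(v)$. In all other cells she receives a default payoff: $0$ if the inequality has type $>$, and $1$ if it has type $<$.
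- List the $2n$ vectors $\pm ne_i\in\mathbb R^n$ by $\mathbb Z/2n$. If all players are idle, the payoff vector is the one with index $\sum_j s_j$.
- An idle player receives $0$ in all other cells.

Suppose $K(x)p=0$ with $p>0$. The added strategy of player $i$ pays only $0$ and $1$, and both values occur. Hence $x\in\Omega$. Default cells contribute negatively to rows of type $>$ and positively to rows of type $<$. Each such row has a default cell, namely the one where all other players choose idle strategy $1$. So the numbers $p_{s(v)}$ solve the system.

Conversely, suppose the system is solvable at $x\in\Omega$. We show that the cone generated by the columns of $K(x)$ is $\mathbb R^d$.

Let $I$ be the coordinate subspace of the idle strategies. Given $0\ne y\in I$, choose $(i,k)$ maximizing $|y_{ik}|$. Some all-idle cell with $s_i=k$ has payoff $-\operatorname{sign}(y_{ik})\,ne_i$. The inner product of its column with $y$ is at most $(\sum_jx_j-n)|y_{ik}|<0$. Hence the all-idle columns generate $I$ as a cone.

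Now work modulo $I$, and reverse the signs of the rows of type $<$. The default cells named above give the negative of every coordinate vector. A solution of the system gives a strictly positive vector. So the cone is $\mathbb R^d$.

In particular, $K(x)$ has full row rank and $K(x)q=-K(x)\mathbf 1$ for some $q\ge0$. Then $\mathbf 1+q$ is a positive kernel vector. ∎

A **link** of player $i$ is an inequality $q'<\rho q$ with *rate*
$$\rho=\Big(\frac{\beta-x_i}{x_i}\Big)^{\pm1},\qquad\beta\ge1.$$
After clearing the denominator it has the form (2). A chain of links through new unknowns imposes exactly $q'<(\prod\rho)\,q$ on its ends.

**Lemma 5.** Let $n\ge3$ and let $L(x)$ be a matrix of polynomials. There is a sparse system that is solvable at $x\in\Omega$ exactly when $L(x)p>0$, $p>0$ is solvable. For fixed $n$ and bounded degrees it can be constructed in polynomial time.

*Proof.* Each step below preserves solvability at every $x\in\Omega$.

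*Step 1.* Expand the inequalities into monomials. Replace a term $a\,x^\nu x_i\,p_v$ by $a\,x^\nu q$, where $q$ is new, and add the inequality $\operatorname{sign}(a)(x_ip_v-q)>0$. Repeat until the original inequalities have constant coefficients.

*Step 2.* Use the identities
$$a=(1+|a|+a-x_i)-(1+|a|-x_i),\qquad x_i=(2-x_i)-(1-x_i)-(1-x_i)$$
to write each inequality as $A>B$. Here $A$ and $B$ are sums of terms $(\beta-x_i)p_v$ with $\beta\ge1$ and a single $i$. Replace it by $A>x_iq$ and $x_iq>B$, with $q$ new.

After unused unknowns are discarded, every unknown occurs at least twice. All inequalities have the form (2), with repetitions allowed and no constant in $(0,1)$.

*Step 3.* Call an occurrence of an unknown *helpful* if increasing it loosens its inequality, and *harmful* otherwise. This does not depend on $x\in\Omega$. Replace the occurrences of each unknown $p$ by distinct copies $p^{(1)},\dots,p^{(r)}$, harmful ones first, and impose
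$$p^{(1)}>\dots>p^{(r)}.$$
An old solution gives a new one by perturbation. A new solution gives an old one by choosing $p$ between the harmful and the helpful copies.

*Step 4.* Each copy occurs in one inequality of the form (2) and in at most two comparisons. To its ends of these comparisons assign distinct players other than the owner of that inequality. This is possible since $n\ge3$.

If the two ends of a comparison are assigned $i\ne j$, replace it by a chain of links owned by $i,j,i,j$. If both are assigned $i$, use $i,h,l,h,l,i$ with $i,h,l$ distinct. Take $\beta=1$, and give the two links of each player opposite exponents. The product of the rates is $1$, and the resulting system is sparse. ∎

To prove Theorem B, rescale payoffs affinely so that $U\subset\Omega$. By the finiteness theorem [BCR, Theorem 2.7.2], $U$ is a finite union of finite intersections of sets $\{f>0\}$. By distributivity,
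$$U=\bigcap_j\bigcup_l\{f_{jl}>0\}.$$
So $x\in U$ if and only if there are $p_{jl}>0$ with $\sum_lf_{jl}(x)p_{jl}>0$ for every $j$. Lemmas 4 and 5 give a game with $\mathcal P_X=U$.

The kernels of $K(x)$ form a smooth vector bundle over $U$. Hence $\mathcal E_X$ is a manifold and $\pi:\mathcal E_X\to U$ has local sections. The fibres are convex, so a partition of unity gives a global section. Linear interpolation in the fibres deformation retracts $\mathcal E_X$ onto that section. ∎

## 5. Proof of Theorem C

**Membership in NP.** Consider the three conditions

- $K(x)p=0$ for some $p\ge\mathbf 1$;
- $K(x)p=0$ for some $p\in\bar\Delta$;
- $K(x+\varepsilon\mathbf 1)q\le-\mathbf 1$ for some $q\ge0$.

Each is a linear feasibility problem with coefficients affine in $(x,\varepsilon)$. When feasible, it has a basic solution. For a given basis, Cramer's rule expresses feasibility of that solution by polynomial conditions on $(x,\varepsilon)$, computable in polynomial time.

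Moreover, $x\in T$ exactly when a single basis works in the third problem for arbitrarily small $\varepsilon>0$. Guess the bases. By Lemma 1, either question in Theorem C becomes a first-order sentence in at most $n+2$ variables.

**A gadget.** We use a variant of Matsui's construction [Ma]. Take a 3-CNF formula in $z_1,\dots,z_r$, and interpret a negated literal as $1-z_j$. Let $Z$ be the full-dimensional polytope
$$0\le z_j\le1,\qquad 0\le w_{jl}\le1,\qquad w_{jl}\ge z_j+z_l-1\qquad(j<l).$$
Put $\delta_j=9^{-j}$, $\eta_j=\min(z_j,1-z_j)$, and
$$\xi=\sum_j\delta_jz_j,\qquad\omega=\sum_j\delta_j^2z_j+2\sum_{j<l}\delta_j\delta_lw_{jl}.$$
On $Z$ we have $z_j-z_j^2\ge\eta_j/2$ and $w_{jl}-z_jz_l\ge-\eta_j$. Since $\sum_{l>j}\delta_l\le\delta_j/8$, it follows that
$$\omega-\xi^2\ge\tfrac14\sum_j\delta_j^2\eta_j.\tag{3}$$
For Boolean $z$ and $w_{jl}=z_jz_l$ we have $\omega=\xi^2$.

**Totally mixed equilibria.** Require that $(z,w)$ lie in the interior of $Z$, that the literals of each clause sum to more than $3/4$, and that
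$$x_1^2-2x_1\xi+\omega<\delta_r^2/16.$$
The left side is $(x_1-\xi)^2+\omega-\xi^2$. By (3), any solution has all $\eta_j<1/4$. Each clause has a literal greater than $1/4$, hence greater than $3/4$, so rounding satisfies the formula.

Conversely, perturb a satisfying assignment into the interior of $Z$ and take $x_1=\xi\in(0,1)$. After homogenizing the system with one more positive unknown, Lemmas 4 and 5 complete the reduction.

**Prescribed payoffs.** Let $Z'\subset Z$ be the polytope on which every clause sum is at least $1$. By (3), the formula is satisfiable exactly when $\omega=\xi^2$ somewhere on $Z'$.

Using slack variables, write $Z'$ as $\{p\ge0: Cp=0,\ \sum p_v=\kappa\}$ for a constant $\kappa>0$, with $\xi=p_1$ and $\omega$ linear in $p$. Satisfiability is then equivalent to the existence of $x_1\ge0$ and a nonzero $p\ge0$ with
$$\kappa p_1-x_1\sum_v p_v=0,\qquad\omega(p)-x_1p_1=0,\qquad Cp=0.$$
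Add the first equation to each of the others. The system becomes $(A-x_1M)p=0$, with all $M_{jv}\in\{1,2\}$.

The strategies of player 1 are the rows $j$. For each column $v$, take a separate cycle of length $2\sum_jM_{jv}$. Label $2M_{jv}$ of its edges by $j$, and give its edges alternating signs. Its vertices are alternately strategies of players 2 and 3. Each player also has one extra strategy $*$.

If an edge $kl$ of the $v$-th cycle has label $j$ and sign $\sigma$, the cell $(j,k,l)$ pays $(A_{jv}/M_{jv},\sigma,-\sigma)$. All other cells pay $-\mathbf 1$.

Product distributions converging to $(*,*,*)$ show that $-\mathbf 1\in T$. By Lemma 1, the DE with payoff $x\ge0$ are therefore exactly the distributions in $\ker K(x)$.

We have $X^2+X^3\le0$, with equality only on the edge cells. So such a distribution is supported on edge cells, and $x_2=x_3=0$. The equations of players 2 and 3 say that it has a constant value $p_v$ along the $v$-th cycle. The equations of player 1 then read $2(A-x_1M)p=0$.

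Thus a DE with payoff $\ge0$ exists exactly when the formula is satisfiable. For $n>3$, add players with zero payoff whose choices affect nobody. ∎

## 6. Proof of Theorem D

### 6.1 Upper bounds

Define a gain digraph $\Gamma(x)$ whose nodes are the $2d$ signed coordinate vectors of $\mathbb R^d$. Write each nonzero column of $K(x)$ as $\alpha a+\beta b$, with nodes $a,b$ and $\alpha,\beta>0$. If the column has one nonzero entry, take $a=b$ and $\alpha=\beta$. Draw arcs $-a\to b$ and $-b\to a$, with gains $\beta/\alpha$ and $\alpha/\beta$.

Then $x\in\mathcal P_X$ if and only if $\Gamma(x)$ has a strictly positive flow with zero surplus. Indeed, a positive kernel vector $p$ gives flows $\alpha p_s$ and $\beta p_s$ on the two arcs, and the surplus at any node $v$ is $\langle K(x)p,v\rangle=0$. Conversely, such a flow gives
$$\sum_ef_e\,(g_e\,\mathrm{head}(e)-\mathrm{tail}(e))=0,$$
which is a positive relation among all the nonzero columns.

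Call an arc *free* if it lies on a walk from a gaining cycle to a losing cycle.

**Lemma 6.** A strictly positive flow with zero surplus exists if and only if every arc is free or lies on a neutral cycle.

*Proof.* A neutral cycle carries a flow with zero surplus. For a free arc, create surplus on the gaining cycle, send it along the walk, and absorb it on the losing cycle. Summing these flows proves sufficiency.

For necessity, suppose the arc $e$ cannot be reached from a gaining cycle. Let $A$ be the set of nodes from which its tail can be reached. No arc enters $A$, and $A$ contains no gaining cycle. Take a potential on $A$ and extend it by zero.

All terms on the right of (1) are nonpositive, so all vanish. Hence the head of $e$ lies in $A$, and all cycles in $A$ are neutral. So $e$ lies on a neutral cycle.

If instead $e$ cannot reach a losing cycle, reverse the arcs and invert the gains. ∎

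Let $G^+_\ell(a,b)$ and $G^-_\ell(a,b)$ be the largest and smallest gains of walks from $a$ to $b$ with at most $\ell$ arcs, when such walks exist. Let $L$ be the least power of two with $L\ge2d$.

The signs of $G^\pm_L(a,a)-1$ determine which strong components contain gaining or losing cycles. Hence they determine which arcs are free. A strong component containing a non-free arc lacks one of these two kinds of cycle. So a non-free arc $e:a\to b$ lies on a neutral cycle exactly when $g_eG_L^+(b,a)=1$ or $g_eG_L^-(b,a)=1$.

We now use repeated squaring, as in Gusfield's bound for parametric shortest paths [Gu]. First partition the plane by the signs of the entries of $K(x)$. On each piece the digraph is fixed.

Suppose that, on a given piece, each $G^\pm_\ell(a,b)$ is the gain of a fixed walk. We have
$$G^+_{2\ell}(a,b)=\max_vG^+_\ell(a,v)\,G^+_\ell(v,b),$$
and similarly for $G^-$. The required comparisons are signs of $d^{O(1)}$ polynomials of degree $O(d)$. They split the piece into $d^{O(1)}$ pieces.

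After $O(\log d)$ rounds we reach $\ell=L$. Split once more by the tests above. Also split by the coefficients of the characteristic polynomial of $K(x)K(x)^T$, whose signs determine the rank of $K(x)$.

We obtain $d^{O(\log d)}$ pieces, each defined by $d^{O(1)}$ polynomials of degree $O(d)$, with bit size $N^{O(1)}$ for rational input. On each piece, both membership in $\mathcal P_X$ and the rank are constant and known. This proves part 1.

Each piece has $d^{O(1)}$ components. Over a component contained in $\mathcal P_X$, the map $\mathcal E_X\to\mathcal P_X$ has convex fibres and, by constancy of rank, local sections. The preimage of that component is therefore connected. This proves the upper bounds in part 3.

### 6.2 Shortest paths that read digits

Parametric shortest paths can have quasi-polynomially many breakpoints [Ca]. We need a stronger statement, in which the optimal weight comes close to zero exactly near prescribed parameter values. The cancellation of register contents below is in the spirit of Ben-Or and Cleve [BC].

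Fix $k\ge1$ and $b\ge2$, and let $D=\{0,\dots,b-1\}$. For a word $u\in D^{2^k-1}$, put $r_\tau=u_1+\dots+u_\tau$. Words correspond to source–sink paths in a layered digraph $H$ with nodes $(\tau,r_\tau)$, whose last layer is merged into one sink. Call a function of $u$ *additive* if it is a sum over $\tau$ of functions of $(r_{\tau-1},u_\tau)$. Additive functions are path weights in $H$.

Position $\tau$ has *level* $\ell(\tau)=1+\nu_2(\tau)$, where $\nu_2$ is the 2-adic valuation. The first position of level $h$ is $\tau_h=2^{h-1}$. The *digits* of $u$ are $t_h=u_{\tau_h}$. The word is *honest at level $h$* if all its letters of level $h$ equal $t_h$. It is *honest* if this holds at every level.

**Lemma 7.** In time $2^{O(k)}b^{O(1)}$ one can construct an injective map $\Lambda:D^k\to\mathbb Z_{\ge0}$, given by a linear form, and arc weights in $\mathbb Q[\lambda]$ of degree at most two, such that the path weights $w_u$ have the following properties.

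1. If $u$ is not honest, then $w_u(\lambda)\ge1$ for all real $\lambda$.
2. If $u$ is honest with digits $t$, then $w_u(\lambda)\ge(\lambda-\Lambda(t))^2$ for all real $\lambda$, and $w_u(\Lambda(t))\le1/(16b)$.

*Proof.* For $h<\ell(\sigma)$, define the additive function
$$\Pi(\sigma,h)=u_{\sigma+\tau_h}\,r_{\sigma+\tau_h-1}-u_{\sigma-\tau_h}\,r_{\sigma-\tau_h}-2u_{\tau_h}\,r_{\tau_h-1}.$$
The positions $\sigma\pm\tau_h$ have level $h$. On each side of $\sigma$, the intervening positions have the same levels as $1,\dots,\tau_h-1$, and these levels are below $h$. So if $u$ is honest at all levels $\le h$, then
$$r_{\sigma+\tau_h-1}-r_{\sigma-\tau_h}=u_\sigma+2r_{\tau_h-1},\qquad\text{hence}\qquad\Pi(\sigma,h)=t_hu_\sigma.\tag{4}$$
For every word, $|\Pi(\sigma,h)-t_hu_\sigma|\le2^{k+2}b^2$.

Put $C=4^{k+1}k^2b^2$ and $B=4C$. Set $\delta_k=W_k=1$, and for $j<k$ set
$$\delta_j=(B\delta_{j+1})^3,\qquad W_j=(B\delta_{j+1})^{-2}.$$
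These numbers have $O(3^k\log B)$ bits. The map $\Lambda(t)=\sum\delta_jt_j$ is injective because $\delta_j>kb\,\delta_{j+1}$. For $\tau$ of level $l$, put
$$Q_\tau=\Big(\lambda-\sum_{h<l}\delta_ht_h-\delta_lu_\tau\Big)^2.$$

The only non-additive terms in the expansion of $Q_\tau$ are $2\delta_h\delta_{\ell(\sigma)}t_hu_\sigma$ with $h<\ell(\sigma)$. There are at most $k^2/2$ of them. Define $w_u$ by expanding $\sum_\tau W_{\ell(\tau)}Q_\tau$ and replacing each such product $t_hu_\sigma$ by $\Pi(\sigma,h)$. Then $w_u$ is additive.

If $u$ is honest, the replacement changes nothing, by (4). So $w_u\ge Q_{\tau_k}=(\lambda-\Lambda(t))^2$. At $\lambda=\Lambda(t)$, a position of level $l<k$ has $Q_\tau\le(kb\,\delta_{l+1})^2$. Therefore
$$w_u(\Lambda(t))\le2^kk^2b^2/B^2\le1/(16b).$$

Otherwise, let $j$ be the lowest dishonest level. Then $j<k$, since level $k$ has only one position. Choose $\tau$ of level $j$ with $u_\tau\ne t_j$. The two quantities squared in $Q_\tau$ and $Q_{\tau_j}$ differ by at least $\delta_j$, so
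$$W_j(Q_\tau+Q_{\tau_j})\ge W_j\delta_j^2/2=2C\delta_j\delta_{j+1}.$$
By (4), only replacements with $h\ge j$ cause an error. Since all $W_l\le1$, the total error is at most
$$2^k\cdot k^2\cdot2^{k+2}b^2\,\delta_j\delta_{j+1}=C\delta_j\delta_{j+1}.$$
Hence $w_u\ge C\delta_j\delta_{j+1}\ge1$. ∎

Now take a graph with vertex set $D$. Call $t\in D^k$ *dominating* if its entries form a dominating set.

For each vertex $v$, join $k$ copies of $H$ in parallel. In the $j$-th copy, allow at position $\tau_j$ only letters equal or adjacent to $v$. Join these $b$ blocks in series, delete nodes lying on no source–sink path, and subtract $1/8$ from the weights of the arcs leaving the source. Call the result $H'$, and let $F(\lambda)$ be its minimum path weight. Then
$$\begin{aligned}&F(\Lambda(t))\le-1/16&&\text{for every dominating }t,\\&F(\lambda)\ge1/8&&\text{unless }|\lambda-\Lambda(t)|<1/2\text{ for some dominating }t.\end{aligned}\tag{5}$$

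The first line follows by using the honest word for $t$ in every block. For the second, suppose $F(\lambda)<1/8$. The $b$ words along an optimal path have nonnegative weights with sum less than $1/4$. Each is therefore honest, with $|\lambda-\Lambda(t)|<1/2$. So they all have the same digits $t$, and $t$ is dominating.

### 6.3 From paths to games

Substitute $\lambda=(\max\Lambda+2)x_1-1$. Put $h=(2-x_1)(3-x_1)(4-x_1)$, so that $0<h<24$ for $x_1\in(0,1)$. Expand each arc weight of $H'$ in partial fractions:
$$-\frac{w_e}{h}=\sum_{\beta=2}^4\frac{a_{e\beta}}{\beta-x_1}.$$
Put $a=1+\sum_{e,\beta}|a_{e\beta}|$ and $\varepsilon=1/(400a^2)$, and define gains
$$g_e=\prod_{\beta=2}^4\frac{\beta+\varepsilon a_{e\beta}-x_1}{\beta-x_1}.$$
Since $|\log(1+z)-z|\le z^2$ for $|z|\le1/2$, every source–sink path $P$ satisfies
$$|\log g_P+\varepsilon w_P/h|\le\varepsilon^2a^2=\varepsilon/400.$$
If $|w_P|\ge1/16$, then $|\varepsilon w_P/h|>\varepsilon/384$. So in that case $\log g_P$ and $w_P$ have opposite signs.

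Identify the source and the sink. The resulting digraph is strongly connected, and its cycles are the former source–sink paths. Introduce unknowns $p_e,p'_e$ for each arc. At each node, give player 1 the inequality
$$\sum_{\rm in}(1-x_1)p'_e-\sum_{\rm out}x_1p_e>0.$$

Join $p_e$ to $p'_e$ by a chain of 15 links, owned by $2,1,2,\dots,2$. The eight rates of player 2 cancel in pairs. The seven rates of player 1 are
$$\frac{x_1}{1-x_1},\qquad\frac{\beta+\varepsilon a_{e\beta}-x_1}{x_1},\qquad\frac{x_1}{\beta-x_1}\qquad(\beta=2,3,4).$$
The chain imposes $(1-x_1)p'_e<g_ex_1p_e$.

This system is sparse. It is solvable exactly when some positive flow has positive surplus at every node, and this happens exactly when there is a gaining cycle. Indeed, if there is no gaining cycle, a potential and (1) exclude such a flow. If there is one, create surplus on it, send a little to every node, and perturb the flow to make it positive.

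Apply Lemma 4. By (5), the $\lambda$-coordinates of the payoff region include $\Lambda(t)$ for every dominating $t$. They all lie in the disjoint open intervals of radius $1/2$ around these integers. This proves part 2, since Dominating Set is W[2]-complete [DF].

For the complete graph with $b=2^k$, every $t$ is dominating. The game has $2^{O(k)}$ strategies, while $\mathcal P_X$, and hence $\mathcal E_X$, has at least $2^{k^2}$ components. This finishes part 3. ∎

### 6.4 A consequence outside game theory

The mean–risk shortest path problem has a quasi-polynomial algorithm [NKBM]. Whether it has a polynomial one is listed as open in [NS].

**Corollary 8.** Unless FPT = W[2], no polynomial-time algorithm minimizes $\sum_{e\in P}\mu_e+\sqrt{\sum_{e\in P}v_e}$ over the source–sink paths of an acyclic digraph with rational $\mu_e,v_e\ge0$.

*Proof.* In $H'$ we have $w_P=Ax_1^2-2\ell_Px_1+c_P$, where $A>0$ is independent of $P$, and $\ell_P,c_P$ are sums over arcs. By (5), $w_P>0$ for $x_1\le0$. So $c_P>0$, and a dominating tuple exists exactly when $-\ell_P+\sqrt{Ac_P}<0$ for some $P$.

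Shortest-path potentials make the arc contributions to $c_P$ nonnegative without changing $c_P$. All paths have the same number of arcs, so adding a constant makes the arc contributions to $-\ell_P$ nonnegative and only shifts the threshold. ∎

## 7. Proof of Theorem E

We use Bertini's theorem in the following form [Jo, Théorème 6.3]. If $Y$ is irreducible and the image of a morphism $\psi:Y\to\mathbb A^r$ has dimension at least two, then the preimage of a general affine hyperplane is non-empty and irreducible of codimension one.

The next lemma is the analogue, for arbitrary maps, of Khovanskii's criterion for Newton polytopes [Kh].

**Lemma 9.** Let $Y$ be irreducible, and let $\psi_a:Y\to\mathbb A^{r_a}$, $a\in A$, be finitely many morphisms. Write $\psi_J=(\psi_a)_{a\in J}$. Suppose $\dim\psi_J(Y)>|J|$ for every non-empty $J\subset A$. Then, for general hyperplanes $H_a$, the set $\bigcap_a\psi_a^{-1}(H_a)$ is non-empty and irreducible of codimension $|A|$.

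*Proof.* We use induction on $|A|$. Fix $a$. By Bertini's theorem, $Y'=\psi_a^{-1}(H)$ is irreducible of codimension one for general $H$. We check that it satisfies the hypothesis for $A\setminus\{a\}$.

At a general point $y\in Y$, let $V_J\subset T_y^*Y$ be the span of the differentials of the coordinates of $\psi_J$. Then $\dim V_J=\dim\psi_J(Y)$.

The pairs $(y,H)$ with $\psi_a(y)\in H$ form an irreducible variety dominating both factors. In a general pair, $y$ is general in $Y$, and the differential $v$ of the equation of $Y'$ is general in $V_{\{a\}}$. Thus $Y'$ is smooth at $y$, with cotangent space $T^*_yY/\langle v\rangle$.

Let $J\subset A\setminus\{a\}$ be non-empty. If $V_{\{a\}}\not\subset V_J$, then $v\notin V_J$, and $\psi_J|_{Y'}$ has rank $\dim V_J>|J|$ at $y$. Otherwise its rank is $\dim V_{J\cup\{a\}}-1>|J|$.

By induction, the tuples of hyperplanes satisfying the conclusion are dense. They form a constructible set [EGA, §9], so they contain a dense open set. ∎

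Let $\mathcal M^*\subset\mathcal M$ be the open set where $\sum p_s\ne0$ and all $p_s\ne0$. Normalize $\sum p_s=1$. Let $\mathcal M^\circ\subset\mathcal M^*$ be the open set where all one-player marginals are nonzero. Both sets are dense, since $\mathcal M\supset\mathcal S$.

By definition, $p\in\mathcal V_X$ means that, for each $i$, the vector $(\sum_{s_i=k}X^i_sp_s)_k$ and the marginal vector of player $i$ are linearly dependent. On $\mathcal M^*$ this says $K(\pi(p))p=0$. The equations of each player sum to zero, so $c$ equations suffice. Hence every component of $\mathcal V_X\cap\mathcal M^*$ has dimension at least $\dim\mathcal M-c$.

For fixed $p\in\mathcal M^*$, these are $c$ independent linear conditions on $X$, because the first vector is arbitrary as $X^i$ varies. A dimension count shows that, for generic $X$, the part of $\mathcal V_X$ in $\mathcal M^*\setminus\mathcal M^\circ$ has dimension less than $\dim\mathcal M-c$. It therefore contains no component, and it suffices to study $\mathcal V_X\cap\mathcal M^\circ$.

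Let $\phi_{ik}(p)$ be the conditional distribution given $s_i=k$. On $Y=\mathcal M^\circ\times\mathbb A^n$, define
$$\psi_{ik}(p,x)=(\phi_{ik}(p),x_i).$$
Then $\mathcal V_X\cap\mathcal M^\circ$ is isomorphic to the subset of $Y$ defined by the $d$ equations $\pi_{ik}(p)=x_i$. These equations involve disjoint sets of payoff entries. The coordinates of $\phi_{ik}$ sum to one, so a constant term can be absorbed into those entries. The equations are thus pullbacks of independent general affine hyperplanes.

Let $n(J)$ be the number of players represented in a set $J$ of strategies. Then $\dim\psi_J(Y)=\dim\phi_J(\mathcal M^\circ)+n(J)$. Since $d-n=c$, Lemma 9 gives the desired conclusion provided that
$$\dim\phi_J(\mathcal M^\circ)>|J|-n(J)\qquad\text{for all }J\ne\emptyset.\tag{6}$$

**Suppose $n(J)\ge2$.** A product distribution is determined by conditionals for two different players. So $\phi_J$ is injective on $\mathcal S\cap\mathcal M^\circ$, and the left side of (6) is at least $c$. The right side is less than $c$ unless $J$ contains all strategies.

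In that remaining case, $\phi_J$ is injective on $\mathcal M^\circ$. Indeed, if $\phi_J(p)=\phi_J(p')$, then $p'_s/p_s$ depends only on $s_1$ and also only on $s_2$, so it is constant. The left side of (6) is then $\dim\mathcal M>c$.

**Suppose $J$ involves only player $i$.** We need $\dim\phi_J(\mathcal M^\circ)\ge|J|$.

Assume first that $2(d_i-1)\le c$. If $|J|<d_i$, the image of $\mathcal S\cap\mathcal M^\circ$ already has dimension $c-(d_i-1)\ge|J|$. If $|J|=d_i$, then $p$ is determined by $\phi_J(p)$ and the marginal of player $i$. So the image has dimension at least $\dim\mathcal M-(d_i-1)\ge d_i$. This proves part 1.

For part 2, suppose $i$ has a neighbour $j$. The model contains all distributions in which $(s_i,s_j)$ is arbitrary and the other players are independent of this pair and of each other. So the conditionals $\phi_{ik}$ vary independently, and (6) holds.

If $i$ is isolated, then $\mathcal M=\mathbb P^{d_i-1}\times\mathcal M'$, and every $\phi_{ik}$ is the projection to $\mathcal M'$. So (6) holds when $\dim\mathcal M'\ge d_i$, that is, when $2(d_i-1)<\dim\mathcal M$.

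Finally, the equations of an isolated player $i$ cut $\mathcal M'$ by $d_i-1$ general hyperplanes. If $\dim\mathcal M'<d_i-1$, the intersection is empty. If $\dim\mathcal M'=d_i-1$, it consists of $\deg\mathcal M'$ points. Over each of these points, the other players impose $c-(d_i-1)$ general linear equations on $\mathbb P^{d_i-1}$. These define a linear space of dimension $\dim\mathcal M-c$. ∎
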